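\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainc}{Corollary}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\calJ{{\mathcal J}}
\def\m{{\mathfrak m}}
\def\CY{Calabi--Yau\ }
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Boundedness questions for Calabi--Yau varieties without fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study boundedness for Calabi--Yau varieties of arbitrary dimension $n$ which admit no fibration, without prescribing their intersection forms or Chern classes.

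The basic result is an inequality for exceptional divisors. If a prime divisor $E$ is contracted by the ample model of a big divisor $D$, then $D-c_n\vol(D)^{1/n}E$ is pseudoeffective, where $c_n>0$ depends only on $n$. The proof estimates the order of a Wronskian along $E$.

It follows that a single intersection number can suffice for birational boundedness. No numerical information is needed when there is a suitable cycle of exceptional divisors whose centres always have codimension two. In particular, Mori dream spaces without fibrations, of Picard number at least three and with at most one exceptional divisor of any other kind, are birationally bounded in each dimension. This is a higher dimensional form of Nikulin's finiteness theorem for K3 surfaces, and it fails for Picard number two.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{\CY variety} will here be a normal complex projective variety of dimension $n\ge2$, with canonical singularities and torsion canonical class. The letter $X$ always denotes a $\Q$-factorial one, and $\rho$ its Picard number.

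It is an open problem whether smooth simply connected \CY threefolds form a bounded, or even a birationally bounded, family. Wilson asked whether this holds once the cubic form and the linear form $c_2$ on the second cohomology are fixed. He proved it for $\rho=2$ in \cite{W1}, and in \cite{W2} he treated smooth cubics with $\rho=3$ when there is at most one rigid non-movable surface. Li has recently settled the remaining cases \cite{Li}. If no forms are prescribed, fibred \CY threefolds are bounded by \cite{EFGMS}. For threefolds with no fibred model and finitely many marked minimal models, Xu \cite{Xu} bounds $\rho$ by studying which exceptional surfaces can be contracted together, but a bound on $\rho$ does not by itself supply a polarization.

Our model is Nikulin's theorem that K3 surfaces with finite automorphism group and $\rho\ge3$ have only finitely many Picard lattices \cite{Nik}. Here the exceptional curves are themselves the reason for boundedness. The proof uses the equation $E^2=-2$, which fixes the scale of the intersection form. We shall find a substitute for this equation in every dimension.

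Call $X$ \emph{unfibred} if, on one (equivalently, every) $\Q$-factorial terminal \CY variety birational to $X$, each divisor with two independent sections is big. For threefolds, log abundance shows that this just means that no minimal model is fibred. A \emph{contraction} of $X$ is a birational map to a normal projective variety whose inverse contracts no divisor. A set of prime divisors is \emph{contractible} if some contraction contracts them all, and a prime divisor $E$ is \emph{exceptional} if $\{E\}$ is contractible. We say that an exceptional divisor is \emph{conic} if its image has codimension two under every contraction which contracts it. On a threefold, the conic surfaces are thus those which can be contracted to a curve but never to a point.

A \emph{ruling form} for a prime divisor $E$ is a linear form $\ell$ on $\Q$-divisors modulo $\Q$-linear equivalence, with $\ell(E)=-1$ and $\ell(G)\ge0$ for all other prime divisors $G$. For example, if $E$ is swept out on some small modification of $X$ by a family of irreducible curves $f$ with $E\cdot f<0$, we may take $\ell(D)=(D\cdot f)/(-E\cdot f)$. Finally, a \emph{cycle} on $X$ is a sequence of $m\ge3$ distinct prime divisors $E_i$, indexed modulo $m$, such that each $\{E_i,E_{i+1}\}$ is contractible and each $E_{i-1}+E_i+E_{i+1}$ is big.

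\begin{main}
For each $n$ there is a constant $c_n>0$ such that the following hold on every unfibred \CY variety $X$ of dimension $n$.

(i) If $D$ is a big $\Q$-divisor and $E$ is a prime divisor contracted by the ample model of $D$, then $D-c_n\vol(D)^{1/n}E$ is pseudoeffective.

(ii) Let $E$ be a prime divisor with a ruling form $\ell$, and $G$ an integral divisor such that $G+E$ is big but $G$ is not. Then $\vol(G+E)\le(\max\{1,\ell(G)\}/c_n)^n$, and $X$ lies in a birationally bounded family depending only on $n$ and an upper bound for $\ell(G)$.

(iii) Suppose $X$ has a cycle in which the sum of the non-conic members is not big; for instance, at most one member is non-conic. Then
$$\vol(E_{i-1}+E_i+E_{i+1})\le(14/c_n)^n$$
for some $i$, and $X$ lies in a birationally bounded family depending only on $n$.
\end{main}

\begin{mainc}
Consider the unfibred \CY varieties of dimension $n$ which are Mori dream spaces with $\rho\ge3$, and whose non-conic exceptional divisors form a contractible set. These are birationally bounded. They include all unfibred projective hyperk\"ahler manifolds of dimension $n$ which are Mori dream spaces with $\rho\ge3$, whatever their deformation type. For smooth simply connected \CY threefolds, the word `unfibred' may be omitted.
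\end{mainc}

For hyperk\"ahler manifolds of a fixed deformation type, related finiteness results are deduced from lattice theory in \cite{ASV}. Our results do not settle the general boundedness problem, nor Wilson's question in higher dimensions. They say nothing when there are no exceptional divisors, and I have not been able to remove the condition on non-conic divisors from (iii).

We use the following consequences of \cite{BCHM}. The target $Y$ of a contraction is again a \CY variety, and the contracted divisors have discrepancy zero over it. Any chosen set of them, and no others, can be extracted by a $\Q$-factorial variety projective over $Y$ (\cite{BCHM}, Corollary 1.4.3). In particular there is a morphism $X'\to Y$ from a small $\Q$-factorial modification $X'$ of $X$; we identify divisors on $X$ and $X'$. A big $\Q$-divisor $D$ has an \emph{ample model} $\phi:X\dashrightarrow Y$. This is a contraction for which $A=\phi_*D$ is ample and $D-\phi^*A$ is effective and $\phi$-exceptional, so that $A^n=\vol(D)$.

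Birkar has proved that \CY varieties of given dimension which carry a nef and big integral divisor of bounded volume form a bounded family (\cite{Bir}, Corollary 1.6). Applying this to ample models, we see that the boundedness assertions in (ii) and (iii) follow from the volume estimates. Both estimates come from the next observation.

\begin{prop}\label{guide}
Assume part (i) of the Main Theorem. Let $X$ be unfibred, $D$ a big $\Q$-divisor, and $E$ a prime divisor with a ruling form $\ell$. Suppose $a,b\ge0$ are such that $\ell(D)\le a$ and $D-bE$ is not big. Then $\vol(D)\le((a+b)/c_n)^n$.

\begin{proof}
Take a rational $a'>a$ and put $D'=D+a'E$. As $\ell(D')<0$, every effective divisor $\Q$-linearly equivalent to $D'$ contains $E$. Hence the ample model of $D'$ contracts $E$. By (i) and the bigness of $D'$, the divisor $D'-sE$ is big for $0\le s<c_n\vol(D')^{1/n}$. It is not big for $s=a'+b$. Therefore $a'+b\ge c_n\vol(D')^{1/n}\ge c_n\vol(D)^{1/n}$.
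\end{proof}
\end{prop}

\begin{rem}\label{two}
Part (ii) is the case $D=G+E$, $b=1$ and $a=\max\{0,\ell(G)-1\}$. For (iii), both $a$ and $b$ must be found without numerical hypotheses. We shall get $a$ from the classification of Du Val singularities, and $b$ by looking at a member of the cycle of largest degree. The latter step plays the role of Nikulin's `narrow part' of a hyperbolic polygon.
\end{rem}

The paper is arranged as follows. Section 1 shows that on an unfibred \CY variety the Seshadri constant at a very general point is comparable with the $n$th root of the volume. Section 2 converts this into part (i), by an argument modelled on the weight of a Weierstrass point. Section 3 constructs a ruling form for a conic divisor which is bounded on all its neighbours. Section 4 proves (iii) and the Corollary, and gives examples showing sharpness.

\section{Seshadri constants at a very general point}

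The techniques in this section are known. They are the differentiation of sections in families, due to Ein, K\"uchle and Lazarsfeld \cite{EKL}; its use to produce fibrations, as in Hwang and Keum \cite{HKm}; and the successive minima of Ambro and Ito \cite{AI}. As I recall, similar arguments are applied to polarizations of normalized volume in recent OpenAI preprints on the index problem.

Let $X$ be terminal and unfibred, and $L$ an ample $\Q$-divisor. Choose a countable algebraically closed field $k_0\subset\C$ over which both are defined. Call a point of $X$ \emph{generic} if it lies on no proper subvariety defined over $k_0$. Any two generic points are conjugate under ${\rm Aut}(\C/k_0)$. For $x$ generic, let $B_t(x)$ be the intersection of the supports of all effective $D\sim_\Q L$ with $\mult_xD>t$, taken to be $X$ if there are none. Set
$$\eps_i=\inf\{t\ge0\ :\ \codim_xB_t(x)<i\},\qquad 1\le i\le n,$$
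so that $\eps_1\ge\dots\ge\eps_n$. We quote three results.

\smallskip
(A) The number $\eps_n$ is the Seshadri constant $\eps(L,x)$, and $L^n\le C_n\eps_1\cdots\eps_n$ for a constant $C_n$ depending only on $n$ \cite{AI}.

(B) Let $\Delta$ be an effective $\Q$-divisor and $V\subset X$ a subvariety with normalization $V^\nu$. Suppose that, near a general point of $V$, the pair $(X,\Delta)$ is log canonical with non-klt locus $V$. Then for every ample $\Q$-divisor $H$, the divisor $(K_X+\Delta+H)|_{V^\nu}-K_{V^\nu}$ is $\Q$-linearly equivalent to an effective one. This is Kawamata's subadjunction theorem combined with tie-breaking (\cite{Kol}, \S\S8.6--8.7).

(C) There is $v_n>0$ such that every smooth projective variety of general type, of positive dimension at most $n$, has canonical volume at least $v_n$ \cite{HM,Tak}.
\smallskip

\begin{lem}[\cite{EKL}]\label{diff}
Let $x$ be generic and $V\subset B_t(x)$ an irreducible subvariety through $x$. If $D\sim_\Q L$ is effective and $\mu=\mult_xD>t$, then $\mult_VD\ge\mu-t$.

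\begin{proof}
Spread out $(x,V,D)$ over a smooth affine $k_0$-variety $T$. For a suitable $m$, we obtain a section $\sigma$ of the pull-back of $\O_X(mL)$ to $X\times T$, of multiplicity $m\mu$ along the graph of a dominant map $T\to X$. We also obtain a subvariety $\mathcal V$ containing this graph. A derivative of $\sigma$ in the $T$-directions of order less than $m(\mu-t)$ has multiplicity greater than $mt$ along the graph, and so vanishes on $\mathcal V$. Since $\mathcal V$ dominates $X$, derivatives in the $T$-directions detect the multiplicity of $\sigma$ along $\mathcal V$ (\cite{EKL}, \S2). That multiplicity is therefore at least $m(\mu-t)$, and the claim follows on restricting to the original fibre.
\end{proof}
\end{lem}

\begin{lem}\label{gt}
If $g:X\dashrightarrow B$ is dominant, with irreducible general fibre and $0<\dim B<n$, then a very general fibre is of general type.

\begin{proof}
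Take $B$ projective, and a resolution $\mu:\tilde X\to X$ on which $g$ becomes a morphism. For $H$ very ample on $B$, the divisor $G=\mu_*g^*H$ has two sections and so is big. Now $\mu^*G-g^*H$ is $\mu$-exceptional. Since $X$ is terminal, $K_{\tilde X}$ is $\Q$-linearly equivalent to a combination of all the $\mu$-exceptional divisors with positive coefficients. Hence $qK_{\tilde X}+g^*H$ is big for $q\gg0$. Its restriction to a very general fibre $\tilde V$ is $qK_{\tilde V}$, which is therefore big.
\end{proof}
\end{lem}

\begin{prop}\label{sesh}
There is $s_n>0$ with the following property. If $Y$ is a \CY variety birational to an unfibred one, and $A$ is an ample $\Q$-Cartier divisor on $Y$, then $\eps(A,y)\ge s_n(A^n)^{1/n}$ at a very general point $y$.

\begin{proof}
The pull-back of $A$ to a $\Q$-factorial terminalization $X$ is a limit of ample $\Q$-divisors, so it is enough to treat $(X,L)$ as above. By (A), it suffices to bound the ratios $\eps_r/\eps_{r+1}$ in terms of $n$. Suppose then that
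$$\eps_{r+1}<t<Kt<\eps_r$$
for some $1\le r<n$ and $K\ge4$. We shall bound $K$. Both $B_t(x)$ and $B_{Kt}(x)$ have codimension $r$ at $x$. So they have a common irreducible component $V$ through $x$, of dimension $d=n-r$.

We first show that $V$ is of general type. By Lemma \ref{diff}, an effective $D\sim_\Q L$ with $\mult_xD>Kt$ has multiplicity greater than $(K-1)t$ along $V$. A very general point $y\in V$ is generic in $X$, and we deduce that $B_t(y)\subset B_{Kt}(x)$. Near $y$ the right-hand side is just $V$, while the left-hand side has dimension $d$ at $y$. Thus $V$ is the only component of $B_t(y)$ through $y$.

By conjugation, $B_t(y)$ has a unique component $V_y$ through $y$ for every generic $y\in X$. It is defined over $k_0(y)$, so $y\mapsto[V_y]$ is a rational map from $X$ to its Chow variety. We have $y\in V_y$ always, and $V_y=V$ for very general $y\in V$. Hence $V$ is the closure of the fibre through $x$. By Lemma \ref{gt}, a resolution $\tilde V$ of $V$ is of general type.

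Next we bound the degree of $V$. Starting with $Z_0=X$, define effective $\Q$-cycles $Z_i$ of codimension $i$ for $i\le r$, all of whose components contain $V$. The set $B_{3\eps_i/4}(x)$ has codimension at least $i$ at $x$. So there is an effective $D_i\sim_\Q L$ with $\mult_xD_i>3\eps_i/4$ which contains no component of $Z_{i-1}$. Let $Z_i$ be the part of $Z_{i-1}\cdot D_i$ whose components contain $V$. By Lemma \ref{diff}, $\mult_VD_i\ge3\eps_i/4-t\ge\eps_i/2$. Thus $Z_r$ is a multiple of $V$, with coefficient at least $2^{-r}\eps_1\cdots\eps_r$. As $L$ is ample, $L^d\cdot Z_r\le L^n$. By (A), $L^n\le C_n\eps_1\cdots\eps_rt^d$. Therefore
$$L^d\cdot V\le2^nC_nt^d.$$

Finally, choose $m$ so that the sections of $mL$ of multiplicity greater than $mKt$ at $x$ have base locus $B_{Kt}(x)$. Their base ideal has order at least $m(K-1)t$ along $V$, and is cosupported on $V$ near a general point of $V$. Its log canonical threshold there is at most $n/(m(K-1)t)$. Multiplying the average of many general members by this threshold, we obtain $\Delta\sim_\Q\lambda L$ as in (B), with $\lambda\le n/((K-1)t)$. Pluricanonical forms on $\tilde V$ push forward to $V^\nu$, so (B) and (C) give
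$$v_n\le\vol(K_{\tilde V})\le\lambda^d\,L^d\cdot V\le2^nC_n\Bigl(\frac n{K-1}\Bigr)^d.$$
Since $d\ge1$, this bounds $K$.
\end{proof}
\end{prop}

\section{Wronskians along an exceptional divisor}

Let $\pi:X\to Y$ be a birational morphism of \CY varieties. Functions on $Y$ fail to separate tangent vectors along the exceptional locus. The triviality of $K_X$ forces much more: they miss a fixed proportion of the jets of every order.

\begin{lem}\label{jets}
Let $p$ be a smooth point of $X$ lying on a divisor contracted by $\pi$, and put $y=\pi(p)$. For $j\ge1$, let $I_j$ be the image of $\O_{Y,y}\cap\m_p^j$ in $\m_p^j/\m_p^{j+1}$. Then
$$\codim I_j\ \ge\ \frac{j^{n-1}}{(n+1)^{n-1}(n-1)!}.$$

\begin{proof}
Replace $Y$ by an affine neighbourhood of $y$, and $X$ by its preimage. The functions on $Y$ whose pull-backs have order at least $j$ at $p$ form an $\m_y$-primary ideal $\mathfrak a$. Consider the multiplier ideal
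$$\calJ=\calJ\bigl(X,(\mathfrak a\O_X)^{(n+1)/j}\bigr).$$
Blowing up $p$ shows that $\calJ\subset\m_p^2$. Since $K_X\sim_\Q0$, the morphism $\pi$ is birational and $\mathfrak a\O_X$ is generated by global sections, relative Kawamata--Viehweg vanishing on a log resolution gives $R^1\pi_*\calJ=0$. Hence $H^0(Y,\O_Y)\to H^0(X,\O_X/\calJ)$ is surjective.

If $p$ were an isolated zero of $\calJ$, then $H^0(Y,\O_Y)$ would surject onto $\O_X/\m_p^2$. This would make $d\pi$ injective at $p$, whereas the fibre of $\pi$ has positive dimension there. So $\calJ$ vanishes along an irreducible curve $C$ through $p$. A general point of $C$ is smooth on $X$. It follows that every element of $\mathfrak a$ has order at least $j/(n+1)$ along $C$ (\cite{Laz}, Proposition 9.5.13).

On the blow-up of $p$, let $\xi$ be a point where the strict transform of $C$ meets the exceptional divisor $\P^{n-1}$. Suppose $h\in\mathfrak a$ has order exactly $j$ at $p$. The strict transform of its divisor has multiplicity at least $e=\lceil j/(n+1)\rceil$ at $\xi$. So does its restriction to $\P^{n-1}$, which is defined by the initial form of $h$. Thus all elements of $I_j$, viewed as forms of degree $j$, have multiplicity at least $e$ at $\xi$. This imposes $\binom{e+n-2}{n-1}\ge e^{n-1}/(n-1)!$ independent conditions.
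\end{proof}
\end{lem}

\begin{prop}\label{wr}
Let $A$ be an ample $\Q$-Cartier divisor on $Y$, with Seshadri constant $\eps$ at a very general point, and let $E$ be a prime divisor contracted by $\pi$. Then $\pi^*A-(n+1)^{-n}\eps E$ is pseudoeffective.

\begin{proof}
Put $L=\pi^*A$, and fix a very general $x\in X$. For $m$ large and divisible, the sections of $mL$ separate $k$-jets at $x$, where $k=k(m)$ and $k/m\to\eps$ (\cite{Laz}, Theorem 5.1.17). Write $N_j=\binom{n+j}n$ and $N=N_k$. Choose a subspace $U\subset H^0(X,mL)=H^0(Y,mA)$ which maps isomorphically onto the $k$-jets at $x$.

On the smooth locus of $X$, take the determinant of the map from $U\otimes\O_X$ to the bundle of $k$-jets of $mL$. It is non-zero at $x$. The jet bundle has graded pieces $S^j\Omega^1_X\otimes\O_X(mL)$, so its determinant is $NmL$ plus a multiple of $K_X$. We thus obtain an effective divisor $W\sim_\Q NmL$ on $X$.

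Let $p$ be a general point of $E$, so that $\mult_pW=\ord_EW$. Choose a basis $s_1,\dots,s_N$ of $U$ adapted to the filtration by order of vanishing at $p$, and trivialize $mA$ near $\pi(p)$. In local coordinates, $W$ is defined by $\det(\partial^\alpha s_i)$, where $|\alpha|\le k$. Hence
$$\ord_EW\ \ge\ \sum_i\ord_ps_i-\sum_{|\alpha|\le k}|\alpha|.$$
Let $n_j$ be the number of $i$ with $\ord_ps_i\le j$. The first sum is at least $\sum_{j=0}^{k-1}(N-n_j)$, and the second equals $\sum_{j=0}^{k-1}(N-N_j)$. The initial forms of the $s_i$ of order $l\ge1$ are independent elements of $I_l$, so $N_j-n_j\ge\sum_{l=1}^j\codim I_l$. Lemma \ref{jets} now gives
$$\ord_EW\ \ge\ \sum_{j=0}^{k-1}\sum_{l=1}^j\frac{l^{n-1}}{(n+1)^{n-1}(n-1)!}\ \ge\ \frac{(k-1)^{n+1}}{(n+1)^n\,n!}.$$
Divide by $Nm$ and let $m\to\infty$. Since $N\sim k^n/n!$, the right-hand side tends to $(n+1)^{-n}\eps$.
\end{proof}
\end{prop}

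\begin{cor}\label{one}
Part (i) of the Main Theorem holds with $c_n=(n+1)^{-n}s_n$.

\begin{proof}
Let $(Y,A)$ be the ample model of $D$. After a small modification of $X$, the map to $Y$ is a morphism $\pi$. Then $D-\pi^*A$ is effective and $A^n=\vol(D)$. Apply Propositions \ref{sesh} and \ref{wr}.
\end{proof}
\end{cor}

\section{The ruling form of a conic divisor}

A member of a cycle can be contracted together with either of its neighbours, but the two contractions may take place on models separated by arbitrarily many flops. We need one ruling form which is controlled by both.

Let $E$ be conic, and $X\dashrightarrow Y$ a contraction which contracts $E$. Let $\eta$ be the scheme-theoretic generic point of the image of $E$, so that $S={\rm Spec}\,\O_{Y,\eta}$ has dimension two. Choose a small $\Q$-factorial modification $X'$ with a morphism to $Y$. Then $X'_S=X'\times_YS$ is a normal two-dimensional scheme, projective and birational over $S$. On it, $E$ defines an exceptional curve $E_\eta$ over the residue field of $\eta$. We have $E\cdot E_\eta<0$, and so
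$$\ell_Y(D)=\frac{D\cdot E_\eta}{-E\cdot E_\eta}$$
is a ruling form for $E$. A normal projective birational model of $S$ is determined by its exceptional curves. Hence $\ell_Y$ does not depend on the choice of $X'$.

\begin{lem}\label{indep}
The form $\ell_Y$ does not depend on $Y$.

\begin{proof}
Suppose first that there is a birational morphism $Y\to Y'$. Since $E$ is conic, its image in $Y$ is generically finite over its image in $Y'$. We may use the same $X'$ for both. The curve $E_\eta$ is then unchanged, and all degrees on it are multiplied by the degree of the residue field extension. So $\ell_Y=\ell_{Y'}$.

Now let $\phi_i:X\dashrightarrow Y_i$, for $i=0,1$, be any two contractions of $E$. Choose ample divisors $A_i$ on $Y_i$, and $q>0$ so large that $\ell_{Y_0}$ is negative on both $D_i=\phi_i^*A_i+qE$. The ample model of $D_i$ is $Y_i$. For rational $t\in[0,1]$, the divisor $D_t=(1-t)D_0+tD_1$ is big, and has $E$ in its stable base locus because $\ell_{Y_0}(D_t)<0$.

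Small multiples of the $D_t$ are equivalent to klt adjoint divisors whose boundaries form a segment and contain a fixed ample part. By \cite{BCHM}, Corollary 1.1.5, we may divide $[0,1]$ into finitely many closed rational intervals with the following property. For each interval there is one contraction $X\dashrightarrow X_j$ on which all the corresponding $D_t$ become semiample, with their section rings unchanged. Each such contraction must contract $E$. The models for two adjacent intervals both map to the ample model of the common endpoint, while the first and last map to $Y_0$ and $Y_1$. The first paragraph now gives $\ell_{Y_0}=\ell_{Y_1}$.
\end{proof}
\end{lem}

\begin{prop}\label{six}
A conic divisor $E$ has a ruling form $\ell$ such that $\ell(E')\le6$ for every prime divisor $E'$ with $\{E,E'\}$ contractible.

\begin{proof}
Let $\ell$ be the form given by Lemma \ref{indep}. We may compute it from a contraction $X\dashrightarrow Y$ of both $E$ and $E'$, and we may assume that $\ell(E')>0$. Then $E'$ meets $E_\eta$, so the image of $E'$ contains $\eta$. This image has codimension at least two, and therefore $E'$ is also an exceptional curve on $X'_S$.

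Since $Y$ is canonical, its transverse singularity at $\eta$ is Du Val. The divisor $E$ has discrepancy zero, so it appears on the minimal resolution. On that resolution the maximal ideal cuts out the fundamental cycle, whose coefficients are at most $6$. So there is $h\in\m_\eta$ with $\ord_Eh\le6$, and of course $\ord_{E'}h\ge1$. The divisor of $h$ on $X'_S$ is effective and has degree zero on $E_\eta$. Hence $\ell(E')\le\ord_Eh\le6$.
\end{proof}
\end{prop}

\section{Boundedness when there is a cycle}

\begin{prop}\label{three}
Part (iii) of the Main Theorem holds.

\begin{proof}
The sum of the non-conic members of the cycle is effective, possibly zero, and not big. So there is a non-zero linear form $\gamma$ on $N^1(X)$ which is non-negative on the pseudoeffective cone and vanishes on each of these members. The form $\gamma$ is positive on big classes.

Choose $i$ with $\gamma(E_i)$ maximal, and put $D=E_{i-1}+E_i+E_{i+1}$. As $D$ is big, $\gamma(E_i)>0$, and so $E_i$ is conic. The ruling form of Proposition \ref{six} satisfies $\ell(D)\le6-1+6=11$. By the choice of $i$, we have $\gamma(D-3E_i)\le0$, so $D-3E_i$ is not big. Proposition \ref{guide} applies with $a=11$ and $b=3$.
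\end{proof}
\end{prop}

\begin{prop}\label{mds}
Let $X$ be an unfibred Mori dream space with $\rho\ge3$, whose non-conic exceptional divisors form a contractible set. Then some $\Q$-factorial contraction $Y$ of $X$, of Picard number three, has a cycle as in part (iii) of the Main Theorem.

\begin{proof}
By \cite{HK}, Proposition 1.11, the effective cone of $X$ is rational polyhedral. Moreover each effective divisor $G$ is $\Q$-linearly equivalent to some $\phi^*A+N$, where $\phi$ is a contraction, $A$ is semiample, and $N$ is effective and $\phi$-exceptional. If $G$ is not big, then no multiple of $G$ moves, because $X$ is unfibred. In that case $A\sim_\Q0$ and $G=N$. Thus any set of prime divisors whose sum is not big is contractible, and hence linearly independent in $N^1(X)$.

The non-conic exceptional divisors lie on a common facet of the effective cone. By the above, this facet contains exactly $\rho-1$ prime divisors $F_1,\dots,F_{\rho-1}$, and they form a contractible set. Let $X\dashrightarrow Y$ be a $\Q$-factorial contraction of precisely $F_1,\dots,F_{\rho-3}$. Then $Y$ is unfibred and has Picard number three. An effective divisor on $Y$ is big if and only if the sum of its strict transform with $F_1+\dots+F_{\rho-3}$ is big on $X$. Therefore prime divisors on $Y$ whose sum is not big again form a contractible set.

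The effective cone of $Y$ is the image of that of $X$, so it is the cone on a polygon. Let $E_1,\dots,E_m$ be prime divisors at its vertices, in cyclic order. The sum of two consecutive ones lies on the boundary, and the sum of three consecutive ones lies in the interior. So they form a cycle. Every contraction of $Y$ is a contraction of $X$. Hence the non-conic members of the cycle are among the images of $F_{\rho-2}$ and $F_{\rho-1}$, whose sum is not big.
\end{proof}
\end{prop}

Propositions \ref{three} and \ref{mds} prove the first assertion of the Corollary. For the second, the small $\Q$-factorial modifications of a projective hyperk\"ahler manifold are smooth \cite{Nam}, and birational morphisms from them are semismall \cite{Kal}. So every exceptional divisor is conic. For the last, suppose that a smooth simply connected \CY threefold is not unfibred. It then has a non-zero movable divisor which is not big. After flops this divisor is nef, and by log abundance \cite{KMM} it defines a fibration. Fibred \CY threefolds are bounded by \cite{EFGMS}.

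\begin{rem}
For $k\ge3$, take a K3 surface whose Picard group has a basis of two $(-2)$-curves $E_1,E_2$ with $E_1\cdot E_2=k$. As $k^2-4$ is not a square, it is unfibred. It is a Mori dream space, and both curves are conic. Every non-zero nef integral class has square at least $2k-4$, so these surfaces are unbounded. Thus $\rho\ge3$ is needed in the Corollary, and the bound on $\ell(G)$ is needed in (ii).

The divisor $D=E_1+\frac k2E_2$ is nef, contracts $E_2$, and has volume $\frac12k^2-2$. Since $D-sE_2$ is pseudoeffective only for $s\le k/2$, the exponent $1/n$ in (i) cannot be improved when $n=2$.
\end{rem}

Parts (i), (ii) and (iii) of the Main Theorem are, respectively, Corollary \ref{one}, Remark \ref{two} and Proposition \ref{three}.

\begin{thebibliography}{99}

\bibitem{AI} F. Ambro and A. Ito, Successive minima of line bundles, Adv. Math. 365 (2020).

\bibitem{ASV} E. Amerik, A. Soldatenkov and M. Verbitsky, Reflective lattices and hyperk\"ahler manifolds, arXiv:2605.28593.

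\bibitem{Bir} C. Birkar, Geometry of polarised varieties, Publ. Math. IH\'ES 137 (2023), 47--105.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995), 193--219.

\bibitem{EFGMS} P. Engel, S. Filipazzi, F. Greer, M. Mauri and R. Svaldi, Boundedness of some fibered $K$-trivial varieties, arXiv:2507.00973.

\bibitem{HM} C. Hacon and J. McKernan, Boundedness of pluricanonical maps of varieties of general type, Invent. Math. 166 (2006), 1--25.

\bibitem{HK} Y. Hu and S. Keel, Mori dream spaces and GIT, Michigan Math. J. 48 (2000), 331--348.

\bibitem{HKm} J.-M. Hwang and J. Keum, Seshadri-exceptional foliations, Math. Ann. 325 (2003), 287--297.

\bibitem{Kal} D. Kaledin, Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. 600 (2006), 135--156.

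\bibitem{KMM} S. Keel, K. Matsuki and J. McKernan, Log abundance theorem for threefolds, Duke Math. J. 75 (1994), 99--119.

\bibitem{Kol} J. Koll\'ar, Kodaira's canonical bundle formula and adjunction, in \emph{Flips for 3-folds and 4-folds}, Oxford University Press, 2007, 134--162.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{Li} M.-L. Li, Boundedness of Calabi--Yau threefolds I, II, arXiv:2612.42527 and arXiv:2612.44207.

\bibitem{Nam} Y. Namikawa, On deformations of $\Q$-factorial symplectic varieties, J. Reine Angew. Math. 599 (2006), 97--110.

\bibitem{Nik} V.V. Nikulin, Discrete reflection groups in Lobachevsky spaces and algebraic surfaces, in \emph{Proceedings of the International Congress of Mathematicians (Berkeley, 1986)}, Amer. Math. Soc., 1987, 654--671.

\bibitem{Tak} S. Takayama, Pluricanonical systems on algebraic varieties of general type, Invent. Math. 165 (2006), 551--587.

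\bibitem{W1} P.M.H. Wilson, Boundedness questions for Calabi--Yau threefolds, arXiv:1706.01268.

\bibitem{W2} P.M.H. Wilson, Calabi--Yau threefolds with Picard number three, arXiv:2011.12876.

\bibitem{Xu} K. Xu, Picard-rank bounds for Calabi--Yau threefolds and the Integral Anosov Conjecture, arXiv:2611.30618, version of 23 November 2026; another version is titled \emph{Picard ranks and Hodge numbers of Calabi--Yau varieties}.

\end{thebibliography}

\end{document}
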